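\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\FF}{{\cal F}}

\begin{document}
\title{Clique coloring of dense random graphs by halving}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon and Krivelevich showed that, with high probability, $\Omega(\log n)$
colors are needed to color the vertices of $G(n,1/2)$ with no
monochromatic maximal clique. We give a short proof, in which the
vertices of the clique are chosen so as to halve its common neighborhood
outside a color class. The same argument yields the optimal leading
term $\frac12\log_2 n$, first obtained by Demidovich and Zhukovskii.
\end{abstract}

\section{The main result}

The {\em clique chromatic number} $\chi_c(G)$ of a graph $G$ is the least
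number of parts in a partition of its vertices in which no part contains
an inclusion-maximal clique of $G$ of size at least two. McDiarmid,
Mitsche and Pra{\l}at \cite{MMP} proved that the random graph
$G=G(n,1/2)$ has $\chi_c(G)\le(1/2+o(1))\log_2 n$ whp, that is, with
probability $1-o(1)$. Alon and Krivelevich \cite{AK} found the order of
magnitude by showing that whp $\chi_c(G)>\frac{1}{2000}\log_2 n$.
Demidovich and Zhukovskii \cite{DZ} raised this bound to
$\frac12\log_2 n-(3+o(1))\log_2\log_2 n$, and Fernandez and Warnke
\cite{FW} treated sparser random graphs. The purpose of this note is to
give a simple proof of the following statement, which contains the lower
bounds of both \cite{AK} and \cite{DZ}.

\begin{theo}
\label{t11}
Whp the random graph $G=G(n,1/2)$ satisfies
$$
\chi_c(G)\ge \frac12\log_2 n-3\log_2\log_2 n-7,
$$
and $\chi_c(G)=\Theta(\log n)$.
\end{theo}

We keep the outline of \cite{AK}: select a color class $Y$, find many
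subsets of $Y$ with no common neighbor outside $Y$, and use Janson's
Inequality to show that one of them is a clique. In \cite{AK,DZ,FW} the
main obstacle is the presence of outside vertices with unusually many
neighbors in $Y$. One has to bound their number, reserve parts of $Y$ for
them, partition the rest of $Y$ at random, and then count the subsets
that still have a common neighbor. None of these steps is needed here.
Harris's Inequality provides a class in which every small outside set is
halved by many vertices. The subsets can then be built one vertex at a
time, as in the familiar greedy algorithm for set cover (see, e.g.,
\cite{Lo}), and all of them work.

From now on $\log$ stands for $\log_2$, $n$ is large, and
$V=\{1,\ldots,n\}$ is the vertex set of $G=G(n,1/2)$.

\section{Preliminaries}

Put
$$
r=\left\lceil \tfrac12\log n\right\rceil+2,\qquad k=2r,\qquad
m=k^2\,2^{r+2},\qquad
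s=\left\lfloor \tfrac12\log n-3\log\log n\right\rfloor-7,
$$
so that $4\sqrt n\le 2^r<8\sqrt n$. We say that a vertex {\em halves} a
set $B\subseteq V$ if it has at most $|B|/2$ neighbors in $B$.

\begin{lemma}
\label{l21}
Whp any $r$ vertices of $G$ have at most $\sqrt n$ common neighbors.
\end{lemma}

\begin{lemma}
\label{l22}
Whp, for all sets $B_1,\ldots,B_s\subseteq V$ of size at most $\sqrt n$,
there are at least $2sm$ vertices each of which halves all of these sets.
\end{lemma}

The color class we are looking for is of the following kind.

\begin{definition}
\label{d21}
A set $Y\subseteq V$ is {\em rich} if
\begin{itemize}
\item[(i)] any $r$ vertices of $Y$ have at most $\sqrt n$ common
neighbors in $V-Y$, and
\item[(ii)] every $B\subseteq V-Y$ with $|B|\le\sqrt n$ is halved by at
least $2m$ vertices of $Y$.
\end{itemize}
\end{definition}

Taking $B=\emptyset$ shows that a rich set has at least $2m$ vertices.

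\begin{lemma}
\label{l23}
Whp every rich set contains a maximal clique of $G$ of size at least $k$.
\end{lemma}

The proofs use three textbook inequalities.
\begin{itemize}
\item {\em Chernoff} (\cite{JLR}, Theorem 2.1). A binomial random
variable with mean $\lambda$ is at most $\lambda/2$ with probability at
most $e^{-\lambda/8}$.
\item {\em Harris} (\cite{Ha}; see \cite{AS}, Chapter 6). If the events
$A_1,\ldots,A_s$ in $G(n,p)$ are decreasing, that is, preserved by
deleting edges, then $\Pr[\bigcap A_i]\ge\prod\Pr[A_i]$.
\item {\em Janson} (\cite{JLR}, Theorem 2.14, or \cite{AS}, Theorems
8.1.1 and 8.1.2). Let $K_1,\ldots,K_N$ be sets of at least two vertices
of $G(n,p)$, with repetitions allowed, and let $A_j$ be the event that
$K_j$ is a clique. Put $\mu=\sum\Pr[A_j]$ and
$\Delta=\sum\Pr[A_j\cap A_{j'}]$, the latter sum ranging over the ordered
pairs $(j,j')$ with $|K_j\cap K_{j'}|\ge2$, including those with $j=j'$.
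Then the probability that no $A_j$ occurs is at most
$e^{-\mu^2/(2\Delta)}$.
\end{itemize}

\noindent
{\bf Proof of Lemma \ref{l21}:}\,
With $b=\lceil\sqrt n\,\rceil$, the probability that some $r$ vertices
have $b$ common neighbors is at most
$n^r(en/b)^b\,2^{-rb}\le n^r(e/4)^b=o(1)$. \hfill $\Box$
\vspace{0.3cm}

\noindent
{\bf Proof of Lemma \ref{l22}:}\,
Write $L=\sqrt n\log^3 n$, and note that $2sm\le 40L$ and
$n2^{-s}\ge128L$. Fix $B_1,\ldots,B_s$ and a vertex $x\notin\bigcup B_i$.
The event that $x$ halves $B_i$ is decreasing, and by symmetry its
probability is at least $1/2$. By Harris's Inequality, $x$ halves all the
$B_i$ with probability at least $2^{-s}$. Different vertices
$x\notin\bigcup B_i$ do so independently, so the number of those that do
is binomial, with mean at least $(n-s\sqrt n)2^{-s}\ge 80L$. By
Chernoff's bound it is less than $2sm$ with probability at most
$e^{-10L}$. This suffices, as there are at most
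$(n+1)^{s\sqrt n}=e^{o(L)}$ choices of $B_1,\ldots,B_s$. \hfill $\Box$
\vspace{0.3cm}

\noindent
{\bf Proof of Lemma \ref{l23}:}\,
Fix $Y\subseteq V$ and reveal only the edges between $Y$ and $V-Y$. They
determine whether $Y$ is rich; suppose it is. We form sequences
$(x_1,\ldots,x_k)$ of distinct vertices of $Y$, term by term.
\begin{itemize}
\item For $j\le r$, let $x_j$ be any of the $m$ smallest unused vertices
of $Y$.
\item For $j>r$, let $x_j$ be any of the $m$ smallest unused vertices of
$Y$ that halve the set of common neighbors of $x_1,\ldots,x_{j-1}$ in
$V-Y$.
\end{itemize}
In the second case the set to be halved has size at most $\sqrt n$ by
(i), so (ii) supplies at least $2m-k\ge m$ unused vertices halving it.
We thus obtain a family $\FF$ of exactly $m^k$ sequences. Each of them
has at most $2^{-r}\sqrt n<1$ common neighbors in $V-Y$, that is, none.
Hence, if a member of $\FF$ spans a clique, then any maximal clique
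extending it lies in $Y$.

The family $\FF$ does not depend on the edges inside $Y$, so we may apply
Janson's Inequality to the vertex sets of its members, with
$\mu=m^k2^{-\binom k2}$. Given $K\in\FF$, at most
$\binom ki k^im^{k-i}\le (k^2/m)^i m^k$ members of $\FF$ share exactly
$i$ vertices with $K$. Indeed, once the positions of the shared vertices
are chosen, there are at most $k$ options at each of these positions and
at most $m$ at each of the others. Such a member and $K$ are both cliques
with probability $2^{-2\binom k2+\binom i2}$. Since $k^2/m=2^{-r-2}$, and
$$
\binom i2=1+\frac{(i-2)(i+1)}{2}\le 1+(i-2)(r+1)
\qquad\mbox{for } 2\le i\le k,
$$
we get
\begin{equation}
\label{e21}
\frac{\Delta}{\mu^2}\le\sum_{i=2}^k\left(\frac{k^2}{m}\right)^i
2^{\binom i2}\le\sum_{i\ge2}2^{-2r-1-i}=2^{-2r-2}\le\frac1{64n}.
\end{equation}
So the probability that $Y$ is rich but contains no maximal clique of $G$
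of size at least $k$ is at most $e^{-32n}$. There are only $2^n$ sets
$Y$, and the lemma follows. \hfill $\Box$

\section{Completing the proof}

It remains to find a rich color class.

\begin{prop}
\label{p31}
If $G$ has the properties in Lemmas \ref{l21} and \ref{l22}, then every
partition of $V$ into sets $Y_1,\ldots,Y_s$, some possibly empty, has a
rich part.
\end{prop}

\noindent
{\bf Proof:}\,
Every part satisfies (i), by Lemma \ref{l21}. If none is rich, then for
each $i$ some set $B_i$ of size at most $\sqrt n$ is halved by fewer than
$2m$ vertices of $Y_i$. But then fewer than $2sm$ vertices halve all of
$B_1,\ldots,B_s$, contrary to Lemma \ref{l22}. \hfill $\Box$
\vspace{0.3cm}

Together with Lemma \ref{l23}, this shows that whp $\chi_c(G)\ge s+1$,
which gives the lower bound in Theorem \ref{t11}.

For the upper bound we recall the domination argument of
\cite{BGGPS,MMP}. Put $t=\lceil2\log n\rceil$. With probability at least
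$1-n2^{1-t}=1-o(1)$, every vertex has a neighbor in $\{1,\ldots,t\}$.
Color each vertex by its smallest neighbor. A clique of color $i$ can be
extended by the vertex $i$, so $\chi_c(G)\le t$. Theorem \ref{t11} is
proved. \hfill $\Box$

\section{Concluding remarks and open problems}

The argument extends to every constant edge probability.

\begin{prop}
\label{p41}
For every fixed $0<p<1$, whp
$$
\chi_c(G(n,p))\ge\frac12\log_{1/(1-p)}n-O_p(\log\log n).
$$
\end{prop}

\noindent
{\bf Proof:}\,
In place of halving a set $B$ of size $b\ge1$, require a vertex to have
at most $\min\{b-1,\,pb+\sqrt b\}$ neighbors in $B$; for $B=\emptyset$
require nothing. For a vertex outside $B$ this is a decreasing event of
probability at least $1-p$, since the first bound fails with probability
$p^b\le p$ and the second, by Chebyshev's Inequality, with probability at
most $p(1-p)$. Each such step replaces $\sqrt b$ by at most
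$\sqrt{p}\,\sqrt b+1/(2\sqrt p)$, and reduces $b$ by at least one. So for
a large enough integer $C=C(p)$, a set of size at most $\sqrt n$ is
emptied in $r=\lceil\frac12\log_{1/p}n\rceil+C$ steps, and
$p^{-r}\ge4\sqrt n$. Take
$$
k=2r,\qquad m=\left\lceil\sqrt n\log^3n\right\rceil,\qquad
s=\left\lfloor\log_{1/(1-p)}\left(\sqrt n/\log^5n\right)\right\rfloor.
$$
Lemma \ref{l21} holds as before, with $p^{rb}$ in place of $2^{-rb}$. In
Lemma \ref{l22} the mean is at least $(1-o(1))\sqrt n\log^5n$, which is
much larger than both $2sm$ and $s\sqrt n\log(n+1)$. In Lemma \ref{l23}
the estimate (\ref{e21}) becomes
$$
\frac{\Delta}{\mu^2}\le\frac{k^4}{pm^2}\sum_{i\ge2}
\left(\frac{k^2}{mp^{r+1}}\right)^{i-2}=o(1/n).
$$
Proposition \ref{p31} is unchanged, so whp $\chi_c(G(n,p))>s$.
\hfill $\Box$
\vspace{0.3cm}

This matches the upper bound $(1/2+o(1))\log_{1/(1-p)}n$ of \cite{MMP},
Theorem 1.1(h). The asymptotic value was obtained in \cite{DZ} for
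constant $p\ge1/2$, and in \cite{FW} for $n^{-o(1)}\le p=o(1)$. The case
of constant $p<1/2$ was left open in \cite{DZ}.

It is also shown in \cite{DZ} that whp
$\chi_c(G(n,1/2))\le\frac12\log n-(\frac12-o(1))\log\log n$. It would be
interesting to close the gap between the coefficients $\frac12$ and $3$
of the second order term.

\end{document}
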